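\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_+}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{An index theorem for feedback interconnections\\ of negative imaginary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we characterize the internal stability of the positive feedback interconnection of two negative imaginary systems, in continuous and in discrete time. The transfer functions need not be rational, symmetric or strictly negative imaginary, and both may be singular at both ends of the frequency range. We associate with the loop an integer $\kappa$, computed from the limiting eigenvalues of one block matrix at these two ends. The number of unstable closed-loop poles is at most $\kappa$. It equals $\kappa$ if the systems are symmetric or if the closed loop has no undamped modes. The closed loop is negative imaginary if and only if $\kappa=0$, and it is internally stable if and only if, in addition, its frequency response is bounded. When one system is strictly negative imaginary and the graphs of both have limits at the two ends, stability reduces to a count of signs. Examples show that the side conditions in these statements cannot be dropped.
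\end{abstract}

\section{Introduction}

Negative imaginary systems were introduced in \cite{LP08} to describe flexible structures with colocated force actuators and position sensors. Their usefulness rests on the fact that the stability of a loop of two such systems can be decided from the gains at zero and at infinite frequency. Building on \cite{FN13}, Ferrante, Lanzon and Ntogramatzidis \cite{FLN14} developed the theory for symmetric transfer functions that are not necessarily rational, and extended it to discrete time. Their stability theorem, however, concerns rational systems. It states that if $P$ is negative imaginary without poles at $z=\pm1$, $Q$ is weakly strictly negative imaginary, $P(-1)Q(-1)=0$ and $Q(-1)\ge0$, then the positive feedback loop $[P,Q]$ is internally stable if and only if all eigenvalues of $P(1)Q(1)$ are smaller than one.

Several of these hypotheses have been relaxed. Poles of the plant at the origin were treated in \cite{MKPL14}. Lanzon and Chen \cite{LC17} gave necessary and sufficient conditions that allow such poles and make no assumption on the gains at infinity, and the discrete-time counterparts are in \cite{CL18}; see also \cite{KZL23}. In these stability results both systems are rational, and one of them is stable and strictly negative imaginary. Conditions under which a rational closed loop is again negative imaginary appear in \cite{CLP17,BCL22}. For irrational systems, Khong, Petersen and Rantzer \cite{KPR18} characterized the stability of the whole family $[\tau P,Q]$, $0\le\tau\le1$. Their conditions are only sufficient for the stability of the single loop $[P,Q]$. They also require $Q$ to be stable and strictly negative imaginary, and $P$ to have finitely many imaginary poles and no singularity at $0$ or $\infty$.

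The aim of this paper is to give an exact criterion without these restrictions, and to count the unstable poles when the criterion fails. In discrete time, for $m\times m$ negative imaginary functions $P$ and $Q$, let
\begin{equation}\label{eq:T}
T=\begin{bmatrix}P&-I\\-I&Q\end{bmatrix},\qquad
H=-T^{-1}=\begin{bmatrix}Q(I-PQ)^{-1}&(I-QP)^{-1}\\(I-PQ)^{-1}&P(I-QP)^{-1}\end{bmatrix},
\end{equation}
so that $H$ is the closed-loop transfer function. Let $n_0$ be the number of eigenvalues of $T(z)$ with a finite limit $\le0$ as $z\downarrow1$, and $n_\infty$ the number with a finite limit $\ge0$ as $z\uparrow-1$. Set $\kappa=2m-n_0-n_\infty$. Our contributions are the following.
\begin{enumerate}
\item We define negative imaginary functions by a sign condition in the domain of analyticity that needs neither rationality nor symmetry. For every pair of such functions, $\kappa$ is well defined.
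\item We prove that $H$ has at most $\kappa$ poles outside the unit circle, and that it is negative imaginary if and only if $\kappa=0$. The number of these poles is exactly $\kappa$ for symmetric systems, and for all loops without undamped modes. If undamped modes of first order are present, we determine the difference (Theorem~\ref{th:index}).
\item We give a necessary and sufficient condition for the internal stability of an arbitrary pair of negative imaginary systems (Theorem~\ref{th:stab}). Under strictness of one system and a mild regularity condition, only the limiting eigenvalues of $T$ are involved (Theorem~\ref{th:strict}). This last result applies to all the rational loops of \cite{FLN14,LC17,CL18}.
\end{enumerate}
These theorems are proved in continuous time and transferred to discrete time in Theorem~\ref{th:disc}.

Our method is to count the negative squares of a kernel, and our main external tool is the Krein--Langer factorization \cite{KL72}. The resulting formula is a transfer-function analogue of the Kelvin--Tait--Chetaev theorem and of the Hamiltonian--Krein index theorems \cite{KKS04,KM14,Sh19}. That inversion changes a number of negative squares by an amount determined at $0$ and $\infty$ is known for related classes of functions in Krein space theory; see \cite{BLT13}. The representation of the loop as the inverse of a block matrix is taken from \cite{FLN14}, and a constant loop shift was used in \cite{LC17} to deal with poles at the origin.

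\medskip
\noindent{\bf Notation.} We write $\Cp=\{s:\re s>0\}$, and $x$ is always a positive real variable. A function $G$ is \emph{real} if $G(\bar s)=\overline{G(s)}$. The symbols $A^\top$, $A^*$ and $\min\sigma(A)$ stand for the transpose, the conjugate transpose and the least singular value of $A$. For Hermitian $A$, the numbers of negative and of nonpositive eigenvalues are $\nu_-(A)$ and $\nu_{\le0}(A)$. The \emph{negative index} of a Hermitian form is the supremum of the dimensions of the subspaces on which it is negative definite.

For a matrix function $F$ meromorphic in $\Cp$, $Z(F)$ is the number of its poles in $\Cp$, counted with Smith--McMillan multiplicity. If $F=YX^{-1}$ with $X,Y$ analytic and $\ker X(s)\cap\ker Y(s)=\{0\}$ for all $s$, then $Z(F)$ is the number of zeros of $\det X$. In particular, $Z(H)$ is the number of zeros of $\det(I-PQ)$. The loop $[P,Q]$ is \emph{internally stable} if $\det(I-PQ)\not\equiv0$ and $H$ is analytic and bounded in $\Cp$ (in $|z|>1$ for discrete time).

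\section{The Continuous-Time Case}

\subsection{Negative Imaginary Functions}

A kernel $K(s,r)=K(r,s)^*\in\C^{n\times n}$ on a set $\Omega$ defines the Hermitian form
\[
E(f,g)=\sum_{s,r}g(r)^*K(s,r)f(s)
\]
on the finitely supported functions $f,g:\Omega\to\C^n$. The negative index of $E$ is the \emph{number of negative squares} $\sq K$. We write $\delta_sv$ for the function equal to $v$ at $s$ and to zero elsewhere, and we put $u(f)=\sum_sf(s)$. For $F$ and $G$ meromorphic in $\Cp$ we use the kernels
\[
C_F(s,r)=\frac{F(s)+F(r)^*}{s+\bar r},\qquad
N_G(s,r)=\frac{sG(s)+\bar r\,G(r)^*}{s+\bar r}.
\]
We define $\ind G$ as the negative index of the form of $N_G$ on the subspace $\{f:u(f)=0\}$.

By continuity, these indices do not change if a discrete set of points is removed from the domain. A term of a kernel that depends on only one of $s,r$ contributes nothing when $u(f)=0$. In particular, adding a constant Hermitian matrix to $G$ does not change $\ind G$.

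A real function $F$, analytic in $\Cp$, is \emph{positive real} (C-PR) if $F+F^*\ge0$ in $\Cp$. We use the following classical facts.
\begin{itemize}
\item If $F$ is C-PR, then $\sq C_F=0$, and $\lim_{x\downarrow0}xF(x)$ exists and is real, symmetric and positive semidefinite. Both statements follow from the Herglotz representation \cite{GT00}.
\item The entries of a C-PR function belong to the Smirnov class of $\Cp$, which is an algebra. A function of this class has boundary values almost everywhere, and it is bounded if they are essentially bounded \cite{Du70}.
\end{itemize}

For a real meromorphic $G$ that is analytic at $s=1$, let
\begin{equation}\label{eq:FG}
F_G(s)=\frac{s}{1-s^2}\,G(s)-\frac{G(1)}{2(1-s)}+\frac{G(1)^\top}{2(1+s)}.
\end{equation}
The singularity at $s=1$ is removable. The sum of the last two terms is skew-Hermitian on the imaginary axis, so that wherever boundary values exist,
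\begin{equation}\label{eq:bdry}
F_G(i\omega)+F_G(i\omega)^*=\frac{\omega}{1+\omega^2}\;i\,[G(i\omega)-G(i\omega)^*].
\end{equation}

\begin{definition}\label{def:NI}
A real $n\times n$ function $G$, analytic in $\Cp$, is \emph{negative imaginary} (C-NI) if $F_G$ is C-PR.
\end{definition}

The next lemma shows in particular that the point $s=1$ plays no special role.

\begin{lemma}\label{lem:equiv}
If $G$ is real, meromorphic in $\Cp$ and analytic at $1$, then $\ind G=\sq C_{F_G}$. If $G$ is real and analytic in $\Cp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is C-NI;
\item[(ii)] $G(s)=D+F_1(s)/s-sF_2(s)$, with $D$ real symmetric and $F_1,F_2$ C-PR;
\item[(iii)] $\ind G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $f$ with $u(f)=0$ is determined by its values at the points $s\ne1$, and these are arbitrary. In terms of these values, the form of $N_G$ has the kernel
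\[
N_G(s,r)-N_G(s,1)-N_G(1,r)+N_G(1,1)=(1-s)(1-\bar r)\,C_{F_G}(s,r),
\]
where the equality follows by substituting \eqref{eq:FG}. This proves the first assertion, and also that (iii) implies (i).

Solving \eqref{eq:FG} for $G$ gives
\[
G(s)=\frac{G(1)+G(1)^\top}{2}+\frac1s\Big[F_G(s)+\frac{G(1)-G(1)^\top}{2}\Big]-sF_G(s),
\]
so (i) implies (ii). Finally, under (ii),
\[
N_G(s,r)=C_{F_1}(s,r)+s\bar r\,C_{F_2}(s,r)+D-sF_2(s)-\bar rF_2(r)^*.
\]
The first two kernels have no negative squares, and the other terms contribute nothing when $u(f)=0$. This gives (iii).
\end{proof}

Applying (iii) to $f=\delta_xv-\delta_{x'}v$ with $v$ real, we obtain
\begin{equation}\label{eq:mono}
\frac{x'-x}{x'+x}\;v^\top[G(x)-G(x')]\,v\ge0 .
\end{equation}
Thus the symmetric part of a C-NI function is nonincreasing on $(0,\infty)$.

We now check that Definition~\ref{def:NI} contains the earlier definitions.

\begin{lemma}\label{lem:classes}
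Let $G$ be real and analytic in $\Cp$.
\begin{enumerate}
\item[(i)] If $G=G^\top$, then $G$ is C-NI if and only if it is negative imaginary in the sense of \cite{FN13,FLN14}, that is, $i[G(s)-G(s)^*]\ge0$ for all $s\in\Cp$ with positive imaginary part.
\item[(ii)] If $G$ is rational, then $G$ is C-NI if and only if the usual conditions \cite{MKPL14,LX16} hold: $i[G(i\omega)-G(i\omega)^*]\ge0$ for $\omega>0$ away from the poles; each pole $i\omega_0$ with $\omega_0>0$ is simple and $\lim_{s\to i\omega_0}i(s-i\omega_0)G(s)\ge0$; and the limits $\lim_{s\to0}s^2G(s)$ and $-\lim_{s\to\infty}s^{-2}G(s)$ exist and are positive semidefinite.
\item[(iii)] Let $G$ be a bounded function plus finitely many simple-pole terms at nonzero imaginary points, with residues as in (ii), cf.~\cite{KPR18}. If $i[G(i\omega)-G(i\omega)^*]\ge0$ for almost all $\omega>0$, then $G$ is C-NI.
\end{enumerate}
\end{lemma}

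\begin{proof}
(i) Let $G$ be C-NI and $s=x+i\omega$ with $\omega>0$. Since $G(\bar s)=G(s)^*$, the form of $N_G$ at $\delta_sv-\delta_{\bar s}v$ equals $(\omega/x)\,v^*i[G(s)-G(s)^*]v$. This number is nonnegative by Lemma~\ref{lem:equiv}.

Conversely, under the sign condition, $w\mapsto-G(\sqrt w)$ is a Herglotz function that is analytic off $(-\infty,0]$ and Hermitian on $(0,\infty)$. Its integral representation \cite{GT00} gives $M\ge0$ and a positive semidefinite measure $\mu$ such that
\[
F_G(s)=\frac{s\,[G(s)-G(1)]}{1-s^2}=sM+\int_{[0,\infty)}\frac{s}{s^2+t}\,\frac{d\mu(t)}{1+t}.
\]
This function is C-PR.

(ii) By \eqref{eq:FG} and \eqref{eq:bdry}, these conditions are the classical test of positive realness \cite[Lemma~1]{FLN14} applied to $F_G$. The residues of $F_G$ at $0$ and $\infty$ are the two limits in the statement.

(iii) Here $F_G$ is a bounded function plus terms $R_j/(s-i\omega_j)$ with $R_j\ge0$. By \eqref{eq:bdry}, the bounded function has nonnegative Hermitian part on the axis. The Poisson formula gives the same in $\Cp$.
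\end{proof}

A C-NI function need not have finite gains at $0$ and $\infty$. The following lemma provides a substitute.

\begin{lemma}\label{lem:ends}
Let $G$ be C-NI. For all but finitely many $c\in\R$, the matrix $(cI-G(x))^{-1}$ exists for all small and all large $x$, and it has real symmetric limits as $x\downarrow0$ and as $x\uparrow\infty$.
\end{lemma}

\begin{proof}
Write $G$ as in Lemma~\ref{lem:equiv}(ii). The function $(F_1(s)+sI)^{-1}$ is C-PR, so $A(x)=x(F_1(x)+xI)^{-1}$ tends to a real matrix $A_0\ge0$ as $x\downarrow0$. Likewise $L(x)=D-I-xF_2(x)$ tends to a real symmetric matrix $L_0$. Since $G(x)=A(x)^{-1}+L(x)$,
\[
(G(x)-cI)^{-1}=A(x)\big[I+(L(x)-cI)A(x)\big]^{-1}\longrightarrow A_0\big[I+(L_0-cI)A_0\big]^{-1},
\]
provided that $\det[I+(L_0-cI)A_0]\ne0$. The limit is symmetric. The determinant is a polynomial in $c$. It does not vanish when $L_0-cI\ge0$, because a product of two positive semidefinite matrices has nonnegative eigenvalues. Hence it has finitely many zeros.

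For $x\uparrow\infty$, apply the same argument to $-G(1/s)=-D+F_2(1/s)/s-sF_1(1/s)$.
\end{proof}

It follows that, at each end of $(0,\infty)$, the $n$ eigenvalues of $G(x)$ converge on the Riemann sphere to points $\lambda$ of $\R\cup\{\infty\}$. The corresponding eigenvalues of the limit in Lemma~\ref{lem:ends} are $1/(c-\lambda)$, with $1/\infty=0$.

\begin{definition}
These limits $\lambda$, counted with multiplicity, are the \emph{limit eigenvalues} of $G$ at $0$ and at $\infty$.
\end{definition}

\subsection{Negative Squares and Poles}

In this subsection the functions are not assumed to be real. The first lemma computes $\sq N_G$ in two ways, one from each end of the positive axis. Infinite values are allowed.

\begin{lemma}\label{lem:two}
Let $G$ be an $n\times n$ function meromorphic in $\Cp$.
\begin{enumerate}
\item[(i)] If $G(x)$ has a Hermitian limit $G_\infty$ as $x\uparrow\infty$, then $\sq N_G=\ind G+\nu_-(G_\infty)$.
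\item[(ii)] If $\det G\not\equiv0$ and $G(x)$ has a Hermitian limit $G_0$ as $x\downarrow0$, then $\sq N_G=\ind(-G^{-1})+\nu_{\le0}(G_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the form of $N_G$.

(i) Adjoin the point $\infty$ to the domain, and give the kernel the value $G_\infty$ whenever one of its arguments is $\infty$. For $f$ on the enlarged domain, let $f_x$ be obtained by moving the value $f(\infty)$ to the point $x$. Then $f\mapsto f_x$ is linear, $u(f_x)=u(f)$, and $E(f_x,g_x)\to E(f,g)$ as $x\uparrow\infty$. For large $x$, a finite-dimensional negative definite subspace is therefore mapped onto a negative definite subspace of the same dimension. Hence the enlargement changes neither the negative index of $E$ nor that of its restriction to $\{u=0\}$.

On the enlarged space we have $E(f,\delta_\infty v)=v^*G_\infty u(f)$. This space is thus the $E$-orthogonal direct sum of $\{u=0\}$ and $\delta_\infty\C^n$. On the latter, $E$ has the matrix $G_\infty$, and (i) follows.

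(ii) We work on the set where $G$ and $G^{-1}$ are both analytic, and we fix a point $a$ in it. Put $y(f)=\sum_sG(s)f(s)$. The identity
\[
G(r)^*N_{-G^{-1}}(s,r)\,G(s)=N_G(s,r)-G(s)-G(r)^*
\]
shows that the form of $N_{-G^{-1}}$ at the function $Gf$ equals $E(f,f)-2\re[u(f)^*y(f)]$. Since $u(Gf)=y(f)$, the number $\ind(-G^{-1})$ is the negative index of $E$ on $\{y=0\}$.

Adjoin the point $0$ by setting
\[
G(0)=N_G(0,0)=G_0,\qquad N_G(s,0)=G(s),\qquad N_G(0,r)=G(r)^*.
\]
If $f_x$ is obtained by moving $f(0)$ to $x$, then $E(f_x,g_x)\to E(f,g)$ and $y(f_x)\to y(f)$ as $x\downarrow0$. Adding to $f_x$ the vanishing correction $\delta_aG(a)^{-1}[y(f)-y(f_x)]$ preserves the first limit and turns the second into an equality. As in (i), the enlargement changes neither the negative index of $E$ nor that of its restriction to $\{y=0\}$.

On the enlarged space we have $E(f,\delta_0v)=v^*y(f)$, so $\{y=0\}$ is the $E$-orthogonal complement of $\delta_0\C^n$. Consider the subspace
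\[
W=\delta_0\ran G_0\;\oplus\;\delta_0\ker G_0\;\oplus\;\delta_aG(a)^{-1}\ker G_0 .
\]
The matrix of $E$ on $W$ is the direct sum of the restriction of $G_0$ to its range and a block $\left[\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right]$ of order $2\dim\ker G_0$. It is nonsingular and has $\nu_{\le0}(G_0)$ negative eigenvalues. Hence the whole space is $W\oplus W^\perp$, while $\{y=0\}=\delta_0\ker G_0\oplus W^\perp$. Both sums are $E$-orthogonal, and $E$ vanishes on $\delta_0\ker G_0$. This proves (ii).
\end{proof}

To pass from negative squares to poles we use the following theorem \cite{KL72}, \cite[Section~4.2]{ADRS97}, stated here for the half-plane.

\medskip
\noindent{\bf Krein--Langer factorization.} \emph{Let $S$ be an $n\times n$ function meromorphic in $\Cp$, and suppose that the kernel $K_S(s,r)=[I-S(r)^*S(s)]/(s+\bar r)$ has exactly $k<\infty$ negative squares. Then $S=S_0B^{-1}$, where}
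\begin{itemize}
\item \emph{$S_0$ is analytic in $\Cp$ and $\|S_0(s)\|\le1$, so that $\sq K_{S_0}=0$;}
\item \emph{$B$ is rational, analytic in the closed half-plane and at $\infty$, unitary on the imaginary axis, and $\det B$ has exactly $k$ zeros in $\Cp$;}
\item \emph{$\ker B(s)\cap\ker S_0(s)=\{0\}$ for all $s\in\Cp$.}
\end{itemize}

The next lemma is a form of the known count of the poles of nonpositive type of a generalized Nevanlinna function. We include a proof of the version that we need.

\begin{lemma}\label{lem:poles}
Let $F$ be meromorphic in $\Cp$ with $\sq C_F=k<\infty$. Then $Z(F)\le k$. Suppose in addition that the limits
\[
R_\omega=\lim_{x\downarrow0}xF(x+i\omega)\quad(\omega\in\R),\qquad R_\infty=\lim_{x\uparrow\infty}F(x)/x
\]
all exist. Then they are Hermitian, and $k=Z(F)+\sum_{\omega\in\R\cup\{\infty\}}\nu_-(R_\omega)$.
\end{lemma}

\begin{proof}
The substitutions $s\mapsto s+i\omega$ and $s\mapsto1/s$ preserve $\sq C_F$ and $Z(F)$. They allow us to move any boundary point to $0$ or to $\infty$.

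\emph{Step 1: the inequality.} Suppose that $F(s_j)v_j=-v_j\ne0$ at distinct points $s_j$. The form of $C_F$ on the functions $\delta_{s_j}v_j$ has the entries $-2v_l^*v_j/(s_j+\bar s_l)$. This matrix is negative definite, since it is $-2$ times the Gram matrix of the independent functions $e^{-s_jt}v_j$ in $L^2(0,\infty)$. So there are at most $k$ such points, and $S=(F-I)(F+I)^{-1}$ is meromorphic. Moreover,
\[
K_S(s,r)=2\,(F(r)^*+I)^{-1}C_F(s,r)\,(F(s)+I)^{-1},
\]
so that $\sq K_S=k$. The factorization $S=S_0B^{-1}$ gives
\[
F=YX^{-1},\qquad X=B-S_0,\qquad Y=B+S_0 .
\]
The matrices $X(s)$ and $Y(s)$ have no common null vector, so $Z(F)$ is the number of zeros of $\det X\not\equiv0$.

Fix $\tau\in(0,1)$. Since $\|B^{-1}\|\to1$ at the boundary of $\Cp$, including $\infty$, the matrices $B-tS_0$ with $0\le t\le\tau$ are invertible outside one compact subset of $\Cp$. By the argument principle, $\det(B-\tau S_0)$ has exactly $k$ zeros in $\Cp$. Letting $\tau\uparrow1$, Hurwitz's theorem gives $Z(F)\le k$.

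\emph{Step 2: removal of a residue.} It is enough to treat $R_\infty$. Let $G(s)=F(s)/s$, so that $N_G=C_F$ and $G(x)\to R_\infty$. For $v\in\C^n$ write $v^*R_\infty v=\alpha+i\beta$. As $t\uparrow\infty$,
\[
v^*N_G(t^j,t^l)\,v\longrightarrow\alpha+i\beta\operatorname{sign}(j-l),\qquad 1\le j,l\le2p .
\]
The real skew-symmetric matrix $[\operatorname{sign}(j-l)]$ of order $2p$ is nonsingular. So if $\beta\ne0$, the limit matrix has at least $p-1$ negative eigenvalues. This is impossible for $p>k+1$, and hence $R_\infty$ is Hermitian.

Lemma~\ref{lem:two}(i), applied to $G$ and to $G-R_\infty$, now gives
\[
\sq C_F=\sq C_{F-sR_\infty}+\nu_-(R_\infty).
\]
In the same way, subtracting $R_\omega/(s-i\omega)$ from $F$ lowers $k$ by $\nu_-(R_\omega)$. These subtractions change neither $Z(F)$ nor the other limits. After at most $k$ of them, all the limits are positive semidefinite. It remains to prove that $Z(F)=k$ in this case.

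\emph{Step 3: no zero escapes to the boundary.} Suppose that all $R_\omega\ge0$ and that $Z(F)<k$. By Step 1 and Hurwitz's theorem, there are numbers $\tau_j\uparrow1$, points $s_j\in\Cp$ converging to a boundary point, and unit vectors $w_j\to w$, such that
\[
B(s_j)w_j=\tau_jS_0(s_j)w_j .
\]
We may assume that $s_j\to0$. Then $X(s_j)w_j\to0$ and $Y(s_j)w_j\to v:=2B(0)w\ne0$. Consider the kernel
\[
M(s,r)=\frac{X(r)^*Y(s)+Y(r)^*X(s)}{s+\bar r}=2K_{S_0}(s,r)-2K_B(s,r).
\]
Near $s=r=0$ we have $K_B(s,r)=B(r)^*[B(-\bar r)-B(s)]/(s+\bar r)$, so $K_B$ extends continuously to $(0,0)$.

Given $h\in\C^n$, put $p_x=xX(x)^{-1}h$. Then $X(x)p_x=xh$ and $Y(x)p_x=xF(x)h$. Adding these two relations shows that $p_x\to\frac12B(0)^{-1}R_0h$ as $x\downarrow0$. Furthermore,
\begin{align*}
w_j^*M(s_j,s_j)w_j&=(\tau_j^2-1)\,\|S_0(s_j)w_j\|^2/\re s_j\le0,\\
p_x^*M(s_j,x)w_j&\to h^*v\quad\text{as }j\to\infty\text{ with $x$ fixed},\\
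p_x^*M(x,x)p_x&\to h^*R_0h\quad\text{as }x\downarrow0.
\end{align*}
The form of $M+2K_B=2K_{S_0}$ is nonnegative. Evaluate it at $\delta_{s_j}w_j-\delta_xp_x$, let $j\to\infty$, and then let $x\downarrow0$. With $\gamma=\frac12\|K_B(0,0)\|$, we obtain
\begin{equation}\label{eq:escape}
0\le h^*R_0h-2\re(h^*v)+\gamma\,\|v-R_0h\|^2\qquad\text{for all }h\in\C^n .
\end{equation}
Letting $h$ range over $\ker R_0$ shows that $v\perp\ker R_0$. So $v=R_0h$ for some $h$. For this $h$, \eqref{eq:escape} reads $h^*R_0h\le0$. Since $R_0\ge0$, we get $v=R_0h=0$, a contradiction.
\end{proof}

\subsection{Feedback Interconnections}

Let $P$ and $Q$ be $m\times m$ C-NI functions, and define $T$ and $H$ by \eqref{eq:T}. By Lemma~\ref{lem:equiv}, $T$ is C-NI. Its finite limit eigenvalues are the finite limits of the roots $\lambda$ of
\[
\det\big[(\lambda I-P(x))(\lambda I-Q(x))-I\big]=0 .
\]

\begin{definition}\label{def:kappa}
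Let $n_0$ be the number of limit eigenvalues of $T$ at $0$ that lie in $(-\infty,0]$. Let $n_\infty$ be the number of limit eigenvalues of $T$ at $\infty$ that lie in $[0,\infty)$. The \emph{index} of the loop $[P,Q]$ is
\[
\kappa=2m-n_0-n_\infty .
\]
We write $n_0^-$ and $n_\infty^+$ for the corresponding counts in the open intervals $(-\infty,0)$ and $(0,\infty)$.
\end{definition}

We can now state the main result.

\begin{theorem}\label{th:index}
Let $P$ and $Q$ be C-NI with $\det(I-PQ)\not\equiv0$. Then $\ind H=\kappa$, and the following hold.
\begin{enumerate}
\item[(i)] $0\le Z(H)\le\kappa\le2m$.
\item[(ii)] $H$ is C-NI if and only if $\kappa=0$.
\item[(iii)] If $P$ and $Q$ are symmetric, then $Z(H)=\kappa$, and all poles of $H$ in $\Cp$ are real.
\item[(iv)] Suppose that the limits
\[
\Gamma_0=\lim_{x\downarrow0}x^2H(x),\qquad
\Gamma_\omega=\lim_{x\downarrow0}ixH(x+i\omega)\ \ (0<\omega<\infty),\qquad
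\Gamma_\infty=-\lim_{x\uparrow\infty}\frac{H(x)}{x^2}
\]
all exist. Then they are Hermitian, and
\begin{equation}\label{eq:count}
Z(H)=\kappa-\nu_-(\Gamma_0)-\nu_-(\Gamma_\infty)-2\sum_{0<\omega<\infty}\nu_-(\Gamma_\omega).
\end{equation}
In particular, $Z(H)=\kappa$ if the closed loop has no undamped modes, that is, if all these limits are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ends} we can choose $c>0$, larger than all finite limit eigenvalues of $T$, such that $V(s)=(cI-T(s))^{-1}$ has symmetric limits $V_0$ and $V_\infty$ at the two ends of the positive axis. Their eigenvalues are the numbers $1/(c-\lambda)\ge0$, where $\lambda$ runs over the respective limit eigenvalues of $T$. Let $d=\dim\ker V_0$, which is the number of infinite limit eigenvalues at $0$.

Since $-V^{-1}=T-cI$, we have $\ind(-V^{-1})=0$. Comparing the two parts of Lemma~\ref{lem:two} for $V$ gives
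\[
\ind V=\nu_{\le0}(V_0)-\nu_-(V_\infty)=d .
\]
Next, $-(V-c^{-1}I)^{-1}=c^2H+cI$. Comparing the two parts of Lemma~\ref{lem:two} for $V-c^{-1}I$ gives
\[
\ind H=\ind V+\nu_-(V_\infty-c^{-1}I)-\nu_{\le0}(V_0-c^{-1}I).
\]
We have $1/(c-\lambda)<1/c$ exactly when $\lambda<0$ or $\lambda=\infty$, and equality holds exactly when $\lambda=0$. Therefore
\[
\ind H=d+(2m-n_\infty)-(n_0+d)=\kappa .
\]

The substitution $s\mapsto as$ with $a>0$ preserves the hypotheses and all the counts in the statement. We may therefore assume that $H$ is analytic at $1$. Then $Z(F_H)=Z(H)$ by \eqref{eq:FG}, and $\sq C_{F_H}=\kappa$ by Lemma~\ref{lem:equiv}. Lemma~\ref{lem:poles} gives (i).

If $\kappa=0$, then $H$ is analytic in $\Cp$ by (i), and it is C-NI by Lemma~\ref{lem:equiv}. Conversely, if $H$ is C-NI, then $\kappa=\ind H=0$. This proves (ii).

Under the hypothesis of (iv), the limits of Lemma~\ref{lem:poles} for $F_H$ are
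\[
R_0=\Gamma_0,\qquad R_\infty=\Gamma_\infty,\qquad R_\omega=\overline{R_{-\omega}}=\frac{\omega}{1+\omega^2}\,\Gamma_\omega\quad(0<\omega<\infty).
\]
This proves (iv).

Finally, let $P$ and $Q$ be symmetric. By \eqref{eq:mono}, the ordered eigenvalues of $T(x)$ are continuous nonincreasing functions of $x$. None of them vanishes on an interval, because $\det T\not\equiv0$. So exactly $n_0$ of them are negative throughout $(0,\infty)$, exactly $n_\infty$ are positive throughout, and each of the remaining $\kappa$ has a zero. The order of a zero of $\det T$ at $x$ is at least $\dim\ker T(x)$. Hence $\det T$ has at least $\kappa$ zeros on $(0,\infty)$, and (i) gives (iii).
\end{proof}

The next result characterizes internal stability with no assumption other than the negative imaginary property. The boundary values $T(i\omega)$ exist almost everywhere, since Lemma~\ref{lem:equiv}(ii) shows that the entries of a C-NI function belong to the Smirnov class.

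\begin{theorem}\label{th:stab}
Let $P$ and $Q$ be C-NI. Then $[P,Q]$ is internally stable if and only if
\[
\kappa=0\qquad\text{and}\qquad\essinf_{\omega>0}\ \min\sigma\big(T(i\omega)\big)>0 .
\]
\end{theorem}

\begin{proof}
If $H$ is analytic and bounded, the second condition holds. Moreover, $Z(H)=0$ and there are no undamped modes, so $\kappa=0$ by \eqref{eq:count}.

Conversely, the second condition implies that $\det T\not\equiv0$. If $\kappa=0$, then $H$ is C-NI by Theorem~\ref{th:index}(ii), so its entries belong to the Smirnov class. Its boundary values $-T(i\omega)^{-1}$ are essentially bounded, and hence $H$ is bounded.
\end{proof}

We now show that the frequency-domain condition can be dispensed with when one of the two systems is strict and both behave well at the ends.

\begin{definition}\label{def:strict}
A C-NI function $Q$ is \emph{strictly negative imaginary} (C-SNI) if it extends continuously to the points $i\omega$ with $0<\omega<\infty$, and $i[Q(i\omega)-Q(i\omega)^*]>0$ at these points.

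A C-NI function $G$ is \emph{regular} if its graph $\{(v,G(s)v):v\in\C^n\}$ converges, as an $n$-dimensional subspace of $\C^{2n}$, when $s\to0$ and when $s\to\infty$ in $\Cp$.
\end{definition}

\begin{remark}
The class C-SNI contains the weakly strictly negative imaginary functions of \cite{FLN14}, but its members may be singular at $0$ and at $\infty$. A function with finite limits at $0$ and $\infty$ in $\Cp$ is regular. So is every rational function of $s$, or of $s^\alpha$, whatever its poles. Indeed, the Pl\"ucker coordinates of its graph converge to a nonzero vector after division by a suitable power of the variable.
\end{remark}

\begin{theorem}\label{th:strict}
Let $P$ be C-NI and let $Q$ be C-SNI. Then $\det(I-PQ)\not\equiv0$, and $H$ is bounded near every point $i\omega$ with $0<|\omega|<\infty$. Moreover:
\begin{enumerate}
\item[(i)] If zero is not a limit eigenvalue of $T$ at either end, then $Z(H)=\kappa$.
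\item[(ii)] If $P$ and $Q$ are regular, then
\[
[P,Q]\text{ is internally stable}\quad\Longleftrightarrow\quad n_0^-+n_\infty^+=2m .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $s_j\to i\omega$ with $0<\omega<\infty$, and that $\xi_j=(a_j,b_j)$ are unit vectors with $T(s_j)\xi_j\to0$. The numbers $\varphi_j=s_j/(1-s_j^2)$ tend to $i\omega/(1+\omega^2)$. We have
\[
\re\big[\varphi_j\,\xi_j^*T(s_j)\xi_j\big]
=\re\big[\varphi_j\,a_j^*P(s_j)a_j\big]+\re\big[\varphi_j\,b_j^*Q(s_j)b_j\big]-2\re(\varphi_j)\re(a_j^*b_j).
\]
The left side and the last term tend to zero. The first term on the right has nonnegative lower limit, because $F_P$ is C-PR and the correction in \eqref{eq:FG} is skew-Hermitian at $i\omega$. By strictness, the second term is at least $\varepsilon\|b_j\|^2$ for some $\varepsilon>0$ and all large $j$. Hence $b_j\to0$. The second block row of $T(s_j)\xi_j\to0$ then gives $a_j\to0$, a contradiction. So $T$ has a bounded inverse near $i\omega$, and by conjugation near $-i\omega$.

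(i) With $V$ as in the proof of Theorem~\ref{th:index}, we have $H=V(I-cV)^{-1}$. If zero is not a limit eigenvalue, then $I-cV_0$ and $I-cV_\infty$ are invertible, so $H(x)$ has finite limits $H_0$ and $H_\infty$ at the two ends. There are thus no undamped modes, and Theorem~\ref{th:index}(iv) applies.

(ii) We have $n_0^-+n_\infty^+\le n_0+n_\infty=2m-\kappa\le2m$. So the stated condition holds if and only if $\kappa=0$ and zero is not a limit eigenvalue at either end.

If the loop is stable, then $\kappa=0$ by Theorem~\ref{th:stab}. No eigenvalue of $T(x)$ tends to zero, because $T^{-1}$ is bounded.

Conversely, suppose that the condition holds. By (i), $H$ is analytic in $\Cp$. The graph of $T$ is the image of the product of the graphs of $P$ and $Q$ under a fixed invertible linear map, so it converges as $s\to0$ in $\Cp$. The limit can be computed along the positive axis, and it equals $\{(-H_0v,v):v\in\C^{2m}\}$. Hence $H(s)\to H_0$ as $s\to0$ in $\Cp$. The same argument applies at $\infty$. Thus $H$ is bounded near every point of the compact set $\overline{\Cp}\cup\{\infty\}$, and so it is bounded.
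\end{proof}

In the first example both systems are singular at the origin, and one of them may be irrational.

\begin{example}
Let $P(s)=p+s^{-2}$ and $Q(s)=q+s^{-\alpha}$, where $p,q\in\R$, $pq\ne1$ and $0<\alpha<2$. Both functions are C-NI by Lemma~\ref{lem:equiv}(ii), both are regular, and $Q$ is C-SNI. The two limit eigenvalues at $0$ are infinite. Those at $\infty$ are the eigenvalues of $\left[\begin{smallmatrix}p&-1\\-1&q\end{smallmatrix}\right]$. By Theorem~\ref{th:strict}, the loop is internally stable if $pq>1$ and $p>0$. It has exactly one unstable pole if $pq<1$, and exactly two if $pq>1$ and $p<0$. Direct sums of the last case show that the bound $2m$ is attained.
\end{example}

The next example shows that the terms $\nu_-(\Gamma_\omega)$ in \eqref{eq:count} are needed. Without symmetry or damping, the limit eigenvalues do not determine $Z(H)$.

\begin{example}\label{ex:gyro}
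Let $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, $P(s)=(s^2I+gsJ+I)^{-1}$ and $Q=2I$. Since $sP(s)$ is C-PR, $P$ is C-NI. For every $g\ge0$ we have $n_0=0$ and $n_\infty=2$, so $\kappa=2$. The closed-loop poles are the roots of $(s^2-1)^2+g^2s^2$. Two of them lie in $\Cp$ when $g<2$, and none when $g>2$. This is the classical gyroscopic stabilization.
\end{example}

Regularity cannot be removed from Theorem~\ref{th:strict}(ii), even for scalar systems.

\begin{example}\label{ex:string}
Let $Q(s)=1/(2s+2)$. The C-NI functions $P_1(s)=1/(s+1)$ and $P_2(s)=(\tanh s)/s$ have the same limits at the two ends of the positive axis. In both cases $n_0^-=n_\infty^+=1$, and the loop $[P_1,Q]$ is internally stable.

On each interval $(k\pi,(k+1)\pi)$ with $k\ge1$, the function $1/P_2(i\omega)=\omega\cot\omega$ runs from $+\infty$ to $-\infty$. It therefore equals $\re Q(i\omega)$ at some point $\omega_k$ of the interval. At this point,
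\[
\Big|\frac{P_2}{1-QP_2}(i\omega_k)\Big|=\frac{1}{|\operatorname{Im}Q(i\omega_k)|}=\frac{2(1+\omega_k^2)}{\omega_k}\longrightarrow\infty .
\]
So $[P_2,Q]$ is not internally stable, although it has no poles in $\Cp$. No criterion based only on the limit eigenvalues can therefore cover all C-NI plants.
\end{example}

\section{The Discrete-Time Case}

All transfer functions in this section are proper. We count a closed-loop pole at $z=\infty$, which corresponds to an ill-posed loop, among the unstable poles.

\begin{definition}\label{def:DNI}
A real function $G$, analytic in $\{|z|>1\}\cup\{\infty\}$, is \emph{discrete negative imaginary} (D-NI) if
\[
F(z)=(z-z^{-1})\,G(z)-z\,G(\infty)+z^{-1}G(\infty)^\top
\]
satisfies $F(z)+F(z)^*\ge0$ for $|z|>1$.

It is \emph{strictly} so (D-SNI) if, in addition, it extends continuously to the points $e^{i\theta}$ with $0<\theta<\pi$, and $i[G(e^{i\theta})-G(e^{i\theta})^*]>0$ at these points. It is \emph{regular} if its graph converges as $z\to1$ and as $z\to-1$ in $|z|>1$.
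\end{definition}

\begin{lemma}\label{lem:bilinear}
The function $G$ is D-NI (D-SNI, regular) if and only if $G_c(s)=G\big(\frac{1+s}{1-s}\big)$ is C-NI (C-SNI, regular).
\end{lemma}

\begin{proof}
The map $z=(1+s)/(1-s)$ takes $\Cp$ conformally onto $\{|z|>1\}\cup\{\infty\}$. It takes the positive imaginary axis onto the open upper unit semicircle, and the points $0,1,\infty$ to $1,\infty,-1$. Substitution in \eqref{eq:FG} gives
\[
4F_{G_c}(s)=F(z)+G(\infty)^\top-G(\infty).
\]
The added constant is real and skew-symmetric, and all three assertions follow.
\end{proof}

By Lemma~\ref{lem:classes}, Definition~\ref{def:DNI} agrees with the definition in \cite{FLN14} for proper symmetric functions.

For D-NI functions $P$ and $Q$, the limit eigenvalues of $T(z)$ are taken as $z\downarrow1$ and as $z\uparrow-1$ along the real axis. These two ends correspond to $s=0$ and $s=\infty$. The numbers $n_0$, $n_0^-$, $n_\infty$, $n_\infty^+$ and $\kappa$ are defined accordingly, as in Definition~\ref{def:kappa}.

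\begin{theorem}\label{th:disc}
Let $P$ and $Q$ be $m\times m$ D-NI functions.
\begin{enumerate}
\item[(i)] If $\det(I-PQ)\not\equiv0$, then $H$ has at most $\kappa$ poles in $\{|z|>1\}\cup\{\infty\}$, and $H$ is D-NI if and only if $\kappa=0$. The number of these poles is exactly $\kappa$ if $P$ and $Q$ are symmetric. It is given by \eqref{eq:count}, applied to $H_c$, whenever the limits in that formula exist.
\item[(ii)] $[P,Q]$ is internally stable if and only if $\kappa=0$ and $\essinf_{0<\theta<\pi}\min\sigma(T(e^{i\theta}))>0$.
\item[(iii)] If $Q$ is D-SNI and zero is not a limit eigenvalue of $T$ at $1$ or at $-1$, then $H$ has exactly $\kappa$ unstable poles.
\item[(iv)] If $Q$ is D-SNI and $P,Q$ are regular, then $[P,Q]$ is internally stable if and only if $n_0^-+n_\infty^+=2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bilinear}, Theorems~\ref{th:index}--\ref{th:strict} apply to $P_c$ and $Q_c$. The change of variable preserves boundedness, pole multiplicities and null sets of the boundary.
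\end{proof}

When the gains at $\pm1$ are finite, the result is a comparison of two inertias.

\begin{corollary}\label{cor:finite}
Let $P$ be D-NI and $Q$ be D-SNI, both with finite limits as $z\to\pm1$ in $|z|>1$. Then $[P,Q]$ is internally stable if and only if the symmetric matrices
\[
T(1)=\begin{bmatrix}P(1)&-I\\-I&Q(1)\end{bmatrix},\qquad
T(-1)=\begin{bmatrix}P(-1)&-I\\-I&Q(-1)\end{bmatrix}
\]
are nonsingular and have the same inertia. If they are nonsingular, the number of unstable closed-loop poles is $\nu_-(T(-1))-\nu_-(T(1))$. If in addition $Q(-1)\ge0$, this number equals $e(1)-e(-1)$, where $e(\pm1)$ is the number of eigenvalues of $P(\pm1)Q(\pm1)$ that exceed one.
\end{corollary}

\begin{proof}
The matrices $T(\pm1)$ are symmetric by Lemma~\ref{lem:ends}. The first two assertions follow from Theorem~\ref{th:disc}(iii) and (iv).

If $Q(-1)\ge0$, then $Q(1)\ge0$ by \eqref{eq:mono}. Consider either of the points $\pm1$. If $Q>0$ there, then $T$ is congruent to the direct sum of $Q$ and $Q^{1/2}PQ^{1/2}-I$, so that $\nu_-(T)=m-e$. If only $Q\ge0$, the same equality follows by replacing $Q$ with $Q+\varepsilon I$ and letting $\varepsilon\downarrow0$. Both sides are constant for small $\varepsilon$, because $T$ and $I-PQ$ are nonsingular.
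\end{proof}

\begin{remark}
If $P(-1)Q(-1)=0$ and $Q(-1)\ge0$, then $T(-1)$ is nonsingular and $e(-1)=0$. Corollary~\ref{cor:finite} then yields the stability theorem of \cite{FLN14}, without rationality or symmetry. It also shows that, when $1$ is not an eigenvalue of $P(1)Q(1)$, the loop has exactly one unstable pole for each eigenvalue of $P(1)Q(1)$ larger than one.
\end{remark}

\begin{example}
The function $P(z)=z/(z^2-1)$ is D-NI and has poles at both $1$ and $-1$. The function $Q(z)=q+k/z$ with $k>0$ is D-SNI. The limit eigenvalues are $\{\infty,q+k\}$ at $1$ and $\{\infty,q-k\}$ at $-1$. Theorem~\ref{th:disc} gives two unstable poles if $|q|<k$ and one if $|q|>k$. This agrees with the characteristic polynomial $z^2-qz-(1+k)$.
\end{example}

\section*{Concluding remarks}

We have attached to a loop of two negative imaginary systems an integer $\kappa$ that depends only on the two ends of the frequency range. It equals the number of negative squares of a closed-loop kernel, with no assumption of rationality, symmetry or strictness, and with no restriction on the singularities of the two systems. This identity yields an exact criterion for internal stability and a count of the unstable poles, in continuous and in discrete time.

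The limit eigenvalues do not detect two phenomena: the gyroscopic stabilization of Example~\ref{ex:gyro}, and the accumulation of resonances of Example~\ref{ex:string}. The first accounts for the correction terms in \eqref{eq:count}, and the second for the regularity assumption in Theorem~\ref{th:strict}(ii). For a non-symmetric loop in which some limit in Theorem~\ref{th:index}(iv) fails to exist, we have bounded the number of unstable poles by $\kappa$ but have not computed it. Such a loop is never internally stable, so the stability criteria are unaffected.

\end{document}
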